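\documentclass[11pt, oneside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title{Existence and uniqueness of solitary waves of prescribed speed in one dimensional peridynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Silling's peridynamic bar has exactly one solitary wave at each supersonic speed, up to translation. The wave is symmetric, nondegenerate and exponentially localized, and it depends analytically on its speed. For a class of convex micropotentials containing that of Pego and Van, we determine the speeds of monotone solitary waves up to a null set, and exactly when the material hardens. We also find the rate of exponential decay. An example shows that uniqueness does not extend to the whole class.
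\end{abstract}

\section{Introduction}
\subsection{Overview}

In the peridynamic theory of solids \cite{S00}, stresses are replaced by forces between points a finite distance apart. The displacement $u$ of a bar obeys
\[
u_{tt}=\int_{-\delta}^{\delta} f(u(x+\xi,t)-u(x,t),\xi)\,d\xi ,
\]
where $\delta$ is the horizon, and the force $f=\partial_\eta W$ derives from a micropotential $W(\eta,\xi)$ with $W(0,\xi)=0$ and $W(-\eta,-\xi)=W(\eta,\xi)$. The ansatz $u=q(x-ct)$ leads to
\begin{equation}\label{eq:tw}
c^2q''(x)=\int_0^\delta \Bigl(f(q(x+\xi)-q(x),\xi)-f(q(x)-q(x-\xi),\xi)\Bigr)\,d\xi .
\end{equation}
A \emph{solitary wave} with speed $c>0$ is a nonconstant solution $q\in C^2(\R)$ such that $q'(x)\to0$ as $|x|\to\infty$. Silling \cite{S16} observed such waves numerically for the force
\begin{equation}\label{eq:silling}
f(\eta,\xi)=F(\eta/\xi)\quad(0<\xi<\delta),\qquad F(p)=p-\tfrac12\min(p,0)^2 .
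\end{equation}

The first existence proof is due to Pego and Van \cite{PV}, who built on the work of Friesecke and Wattis \cite{FW} for lattices. For superquadratic micropotentials of the form $V(\eta/m(\xi))k(\xi)$ they found a monotone wave for each large value of the potential energy, and for \eqref{eq:silling} one for each positive value. They conjectured that the waves decay exponentially. Herrmann and Matthies \cite{HM19} obtained waves with even, unimodal $q'$ by prescribing $\|q'\|_2$. In both papers the speed is a Lagrange multiplier, so neither says which speeds occur. Uniqueness is singled out as an open problem in \cite{HM19}. The only result on it known to us is that of Herrmann and Kleine \cite{HK}, who constructed waves with speeds near that of sound and showed that they are unique in a small neighborhood of the Korteweg--de Vries profile.

\medskip
{\bf Assumptions on micropotential.} We state the general results for increasing waves. Decreasing waves are covered on replacing $f(\eta,\xi)$ by $-f(-\eta,\xi)$. Let $f$ be measurable, and suppose the following.
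\begin{enumerate}[({A}1)]
\item For $0<\xi<\delta$, the function $f(\cdot,\xi)$ is $C^1$, nondecreasing and unbounded on $[0,\infty)$, and it vanishes at $0$ and nowhere else.
\item For every $M>0$, the function $\ell_M(\xi)=\max_{0\le\eta\le M}\partial_\eta f(\eta,\xi)$ satisfies $\int_0^\delta\xi^2\ell_M(\xi)\,d\xi<\infty$.
\end{enumerate}
The energy density of a uniform strain $p$ is $\Phi(p)=\int_0^\delta W(p\xi,\xi)\,d\xi$. It defines the speed of sound $c_0\ge0$ and a limiting speed $c_*\le\infty$ by
\[
c_0^2=\Phi''(0),\qquad c_*^2=\sup_{p>0}\frac{2\Phi(p)}{p^2}.
\]
For $c>c_0$, let $\mu(c)$ be the positive root of
\[
D(\mu):=\int_0^\delta \partial_\eta f(0,\xi)\,\frac{4\sinh^2(\mu\xi/2)}{\mu^2}\,d\xi=c^2 ,
\]
with $\mu(c)=\infty$ if $c_0=0$. A function is \emph{bell-shaped} if it is nonnegative, even, and nonincreasing on $[0,\infty)$.

\begin{theorem}\label{thm:general}
Assume {\rm(A1)} and {\rm(A2)}.
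\begin{enumerate}[(i)]
\item The speed of any increasing solitary wave lies in $[c_0,c_*]$.
\item Let $c_0<c<c_*$, and let $p_c$ be the smallest positive root of $2\Phi(p)=c^2p^2$. Suppose that $\Phi'(p_c)\ne c^2p_c$, as is the case for almost every such $c$. Then there is a solitary wave of speed $c$ with $q'$ bell-shaped.
\item If $\eta f(\eta,\xi)>2W(\eta,\xi)$ for all $\eta>0$ and $0<\xi<\delta$, then an increasing solitary wave of speed $c$ exists if and only if $c_0<c<c_*$.
\item Every increasing solitary wave with $c>c_0$ satisfies
\[
\lim_{|x|\to\infty}\frac{\log q'(x)}{|x|}=-\mu(c).
\]
If $f$ is strictly increasing in $\eta$, then after a translation $q'$ is even and $q''<0$ on $(0,\infty)$.
\end{enumerate}
\end{theorem}

In particular, the material carries an increasing supersonic solitary wave if and only if $\Phi(p)>\frac12c_0^2p^2$ for some $p>0$.

\begin{remark}
Under the hypotheses (H1), (H2) of \cite{PV} one has $\ell_M\le C_Mk/m^{\gamma_2+2}$, where $\gamma_2$ is the growth exponent of $V''$, and $\xi^2k/m^{\gamma_2+2}$ is integrable. Also $V'(p)\ge V''(0)p>0$ for $p>0$, if $V$ is superquadratic on $[0,\infty)$. So those hypotheses imply (A1) and (A2). Theorem~\ref{thm:general} dispenses with the scaling form and the polynomial bound on $V''$, and part (ii) dispenses with superquadraticity.
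\end{remark}

\begin{remark}
The condition in (ii) is the one found by Berestycki and Lions \cite{BL} for second order differential equations. For lattices, waves of prescribed speed go back to Smets and Willem \cite{SW}. Exponential decay is known for nonlocal lattices \cite{P} and for equations with a single convolution kernel \cite{HM20}. The integrability condition of \cite{HM19}, which permits an infinite horizon, is not comparable with (A2).
\end{remark}

Our main result classifies the supersonic waves of Silling's model. It assumes nothing about their sign, symmetry, size or variational character.

\begin{theorem}\label{thm:silling}
Let $f$ be given by \eqref{eq:silling}, so that $c_0=\delta/\sqrt2$. For every $c>c_0$ there is exactly one solitary wave $q_c$ of speed $c$, up to translations and additive constants. It is decreasing, and $-q_c'$ is bell-shaped after a translation and decays at the rate $\mu(c)$. Moreover:
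\begin{enumerate}[(i)]
\item The linearized operator on $L^2(\R)$,
\[
\psi\mapsto c^2\psi(x)-\iint_{s<x<t<s+\delta}\partial_\eta f\bigl(q_c(t)-q_c(s),t-s\bigr)\Bigl(\int_s^t\psi\Bigr)\,ds\,dt ,
\]
has Morse index one, and its kernel is spanned by $q_c''$.
\item With $q_c'$ taken even, $c\mapsto q_c'$ is real analytic from $(c_0,\infty)$ to $L^2(\R)$.
\item There is no monotone solitary wave with $c\le c_0$.
\end{enumerate}
\end{theorem}

Thus the waves found for this model in \cite{PV,HM19,HK} all lie on one curve. Uniqueness fails for some micropotentials allowed in \cite{PV} (Proposition~\ref{prop:two}), so the proof has to use the specific form of \eqref{eq:silling}.

The familiar routes to such a result do not apply directly. Total positivity, used for solitary waves by Albert \cite{A}, fails for the kernel of the linearized operator, because short bonds give it a cusp on the diagonal. The argument of Frank and Lenzmann \cite{FL} for the fractional Laplacian rests on an extension problem and on scale invariance, and neither is available here. The uniqueness theorem of \cite{HM21} concerns a single kernel and a piecewise linear force. Our approach is to solve the linearized equation on a central interval of length $\delta/3$ and eliminate that interval. The operator that remains does satisfy the one consequence of total positivity that we need.

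\subsection{Integral form}

We identify a bond with an interval $I=(s,t)$ of length $|I|<\delta$, and write $dI=ds\,dt$ and $w(I)=\int_Iw$. Integrating \eqref{eq:tw} once gives, for $w=q'$,
\begin{equation}\label{eq:fix}
w=\cT w,\qquad \cT w(x):=\frac1{c^2}\int_{I\ni x}f\bigl(w(I),|I|\bigr)\,dI .
\end{equation}
The operator $\cT$ preserves order and commutes with translations. It also preserves bell shape, a fact exploited in \cite{H,HM19}.

\subsection{Truncation}

We keep all bonds and truncate in space. Let $\cC_L$ be the cone of continuous bell-shaped functions on $[-L,L]$, extended by zero, with the supremum norm.

\begin{prob}\label{prob:L}
Find $w\in\cC_L$, $w\neq0$, such that $w=\cT w$ on $[-L,L]$.
\end{prob}

We solve this by the fixed point index in cones, which was applied to solitary waves by Benjamin, Bona and Bose \cite{BBB}.

\subsection{Strategy and plan of the paper}

There are four steps.
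\begin{enumerate}
\item Solve Problem~\ref{prob:L} with bounds independent of $L$ (Section~\ref{s:trunc}).
\item Derive a first integral, bounds on the speed, decay and symmetry (Section~\ref{s:prop}).
\item Let $L\to\infty$ to obtain Theorem~\ref{thm:general} (Section~\ref{s:limit}).
\item For Silling's model, compare the even and odd parts of the linearized operator to obtain Theorem~\ref{thm:silling} (Section~\ref{s:silling}).
\end{enumerate}
The last step uses the earlier ones only through their conclusions and can be read first. Section~\ref{s:disc} contains the example of nonuniqueness and some open questions.

\section{Existence of a solution to the truncated problem}\label{s:trunc}

\subsection{Notations}

Let $w\ge0$ be bounded, with primitive $q$, and let $\chi_\xi$ be the indicator function of $[-\xi/2,\xi/2]$. Then $c^2\cT w=\int_0^\delta\phi_\xi\,d\xi$, where
\[
\phi_\xi(x)=\int_x^{x+\xi}f(q(t)-q(t-\xi),\xi)\,dt=\bigl(\chi_\xi*f(\chi_\xi*w,\xi)\bigr)(x).
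\]
Convolution with $\chi_\xi$ preserves bell shape, so $\phi_\xi$ and $\cT w$ are bell-shaped when $w$ is. On constants, $c^2\cT p=\Phi'(p)$. By (A2), $\cT$ is continuous under bounded pointwise convergence.

Suppose $w,\tilde w\ge0$ satisfy $w(I),\tilde w(I)\le M$ for all bonds. The bonds through $x$ with length in $d\xi$ have measure $\xi\,d\xi$. Treating short and long bonds separately, we get from (A2), for every $\gamma>0$,
\begin{equation}\label{eq:basic}
\|\cT w-\cT\tilde w\|_\infty\le\gamma\|w-\tilde w\|_\infty+C_{M,\gamma}\sup_I|w(I)-\tilde w(I)| .
\end{equation}
Taking for $\tilde w$ a translate of $w$, we see that $\cT$ maps bounded sets to uniformly equicontinuous sets, and that bounded solutions of \eqref{eq:fix} are Lipschitz.

The derivative $\phi_\xi'$ is the integrand in \eqref{eq:tw}. If $w$ is bounded and locally Lipschitz, then locally $|\phi_\xi'|\le C\xi^2\ell_M(\xi)$, so $\cT w$ is $C^1$ and may be differentiated under the integral sign. Hence increasing solitary waves correspond exactly to the nonzero solutions $w\ge0$ of \eqref{eq:fix} in $C_0(\R)$, the space of continuous functions vanishing at infinity. These solutions are strictly positive, because $\cT w(x)=0$ forces $w=0$ on $(x-\delta,x+\delta)$.

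\subsection{Analysis}

Let $c$ be as in Theorem~\ref{thm:general}(ii). Since $c>c_0$, we can fix $p_1>p_c$ such that
\begin{equation}\label{eq:p1}
2\Phi(p)<c^2p^2\ \text{ on }(0,p_c),\qquad \Phi'(p)>c^2p\ \text{ on }[p_c,p_1].
\end{equation}
In particular $2\Phi(p_1)>c^2p_1^2$.

\begin{lemma}\label{lem:sub}
There are a multiple $R$ of $\delta$, a number $h_0>0$, and a bell-shaped function $\underline w$ supported in $[-R,R]$ such that $p_*:=\underline w(0)\in(0,p_1]$ and
\[
\cT\underline w(0)>p_*,\qquad \cT\underline w\ge\underline w(\cdot-h)\quad\text{for }|h|\le h_0 .
\]
\end{lemma}

\begin{proof}
Choose $\vartheta<1$ with $2\vartheta\Phi(p_1)>c^2p_1^2$, and set
\[
\cE(w)=\int W(w(I),|I|)\,dI,\qquad S(w)=\frac{c^2}{2\vartheta}\|w\|_2^2-\cE(w).
\]
For $w_0=p_1\one_{[-R,R]}$ we have $\cE(w_0)\ge(2R-\delta)\Phi(p_1)$, so $S(w_0)<0$ if $R$ is large. The functions $w_{j+1}=\min(w_0,\vartheta\cT w_j)$ are bell-shaped and decrease to a limit $\underline w$. By convexity,
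\[
S(w)\le \frac{c^2}{2\vartheta}\|w\|_2^2-\cE(w_j)-c^2\langle\cT w_j,w-w_j\rangle ,
\]
with equality at $w=w_j$. The function $w_{j+1}$ minimizes the right side over $0\le w\le w_0$. Hence $S(w_{j+1})\le S(w_j)$. It follows that $S(\underline w)<0$, so $\int\underline w>0$.

We have $\underline w\le\vartheta\cT\underline w$. The function $\cT\underline w$ is uniformly continuous and has a positive minimum on the support of $\underline w$. So $\cT\underline w(x+h)>\vartheta\cT\underline w(x)\ge\underline w(x)$ on that support when $|h|$ is small.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $L\ge2R$ and $\lambda\ge0$. Suppose $w\in\cC_L$ satisfies $w=\cT w+\lambda$ on $[-L,L]$ and $w(R)\le p_*$. Then $w(R)<p_*$ and $w(0)<C_1$, where $C_1$ is independent of $L$ and $\lambda$.
\end{lemma}

\begin{proof}
We use the sliding method \cite{BN}. If $w(R)=p_*$, then $w\ge\underline w$. If $w\ge\underline w(\cdot-y)$ for some $y\in[0,R]$, then $w\ge\cT\underline w(\cdot-y)$ on $[-L,L]$, and so $w\ge\underline w(\cdot-y')$ for all $y'\in[0,R]$ within $h_0$ of $y$. After finitely many steps we reach $y=R$. Then $w(R)\ge\cT\underline w(0)>p_*$, a contradiction.

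Next let $x_j=j\delta/4$ and $M_j=\int_{x_{j-1}}^{x_j}w$. Keeping only the bonds that contain $[x_{j-1},x_{j+1}]$, we find for $0\le x_j<R$ that
\[
\frac4\delta M_{j+1}\ge w(x_{j+1})\ge\frac1{c^2}\int_{\delta/2}^\delta\Bigl(\xi-\frac\delta2\Bigr)f(M_j,\xi)\,d\xi .
\]
By (A1) the right side tends to infinity with $M_j$. Working downward from $w(R)\le p_*$, we obtain a bound on $M_0$. Since $w(I)\le4M_0$ for all bonds and $\lambda\le p_*$, the bound on $w(0)$ follows from \eqref{eq:basic} with $\tilde w=0$ and $\gamma=\frac12$.
\end{proof}

\begin{proposition}\label{prop:trunc}
There is $r>0$ such that for each $L\ge2R$, Problem~\ref{prob:L} has a solution $w_L$ with $r<w_L(0)<C_1$ and $w_L(R)<p_1$.
\end{proposition}

\begin{proof}
The map $w\mapsto\cT w|_{[-L,L]}$ is completely continuous on $\cC_L$. We use the normalization, additivity and homotopy invariance of its fixed point index \cite[Section 11]{Am}. Let $\Omega=\{w\in\cC_L:w(R)<p_*,\ w(0)<C_1\}$. By Lemma~\ref{lem:bound}, $\cT+\lambda$ has no fixed point on the relative boundary of $\Omega$ for $\lambda\ge0$. It has none in $\Omega$ for $\lambda=p_*$. So the index of $\cT$ on $\Omega$ is $0$.

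Since $c>c_0$, there is $0<r<\min(p_*,C_1)$ with $\Phi'(r)<c^2r$. Then $\cT$ maps the convex set $\{w(0)\le r\}$ into $\{w(0)<r\}$, where its index is therefore $1$. Hence $\Omega$ contains a fixed point with $w(0)>r$.
\end{proof}

\section{Properties of solutions}\label{s:prop}

\subsection{A first integral}

For bounded $w=q'\ge0$ define $\cH[w]=\frac12c^2w^2-\int_0^\delta h_\xi\,d\xi$, where
\[
h_\xi(x)=\int_x^{x+\xi}f(q(t)-q(t-\xi),\xi)\,w(t)\,dt-W(q(x+\xi)-q(x),\xi).
\]
Note that $|h_\xi|\le C\xi^2\ell_M(\xi)$.

\begin{lemma}\label{lem:H}
If $w$ solves Problem~\ref{prob:L}, then $\cH[w]\ge0$ on $[0,L]$. If $w=q'$ for an increasing solitary wave and $p=\max w$, then $c^2p^2\le2\Phi(p)$.
\end{lemma}

\begin{proof}
Differentiation gives $h_\xi'=w\phi_\xi'$ almost everywhere. We may integrate $\phi_\xi'$ and $h_\xi'$ in $x$ and $\xi$ in either order. In the first case this is because $\phi_\xi'\le0$ on $(0,\infty)$, and in the second because $w$ is Lipschitz. So $\cH[w]$ is absolutely continuous with derivative $c^2w\,(w-\cT w)'=0$, on $[0,L]$ and on $\R$ respectively. In the first case $h_\xi(L)=0$, and so $\cH[w]=\frac12c^2w(L)^2\geq 0$.

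In the second case $\cH[w]=0$, because $w$ vanishes at infinity. Normalize so that $w(0)=p$ and $q(0)=0$. Subtracting $\frac12c^2p^2=\int h_\xi(0)\,d\xi$ from $c^2p^2=p\int\phi_\xi(0)\,d\xi$ gives
\[
\tfrac12c^2p^2=\int_0^\delta\Bigl[\int_0^\xi f(q(t)-q(t-\xi),\xi)\,(p-w(t))\,dt+W(q(\xi),\xi)\Bigr]d\xi .
\]
Here $q(t)-q(t-\xi)\le y(t):=q(t)+p(\xi-t)$ and $p-w=-y'\ge0$. So the inner integral is at most $W(p\xi,\xi)-W(q(\xi),\xi)$.
\end{proof}

\subsection{Behavior at infinity}

For the rest of this section, $w=q'$ for an increasing solitary wave. Put $\ell^+_M=\ell_M$ and $\ell_M^-(\xi)=\min_{0\le\eta\le M}\partial_\eta f(\eta,\xi)$, and define
\[
P_M^\pm(y)=\frac1{c^2}\int_0^\delta(\xi-|y|)_+\,\ell^\pm_M(\xi)\,d\xi .
\]
For each $M>0$ there is $X$ such that $w(I)\le M$ for all bonds meeting $\{|x|\ge X\}$. Then
\begin{equation}\label{eq:tail}
P_M^-*w\le w\le P_M^+*w\qquad\text{for }|x|\ge X .
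\end{equation}
As $M\to0$, we have $\int P_M^\pm\to c_0^2/c^2$ and $\int P^\pm_M(y)e^{\nu y}\,dy\to D(\nu)/c^2$.

\begin{lemma}\label{lem:tail}
We have $c\ge c_0$, and $c>c_0$ if $W(\eta,\xi)/\eta^2$ is nondecreasing in $\eta>0$. If $c>c_0$, then $|x|^{-1}\log w(x)\to-\mu(c)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
If $c<c_0$, then \eqref{eq:tail} gives $w\ge P*w$ on $(X,\infty)$ for an even, compactly supported probability density $P$. The same holds, with $P=P_0^-$, if $c=c_0$ and $W/\eta^2$ is nondecreasing, since then $f\ge2W/\eta\ge\partial_\eta f(0,\xi)\eta$. The function $\widetilde P(x)=\int(y-|x|)_+P(y)\,dy$ satisfies $(\widetilde P*w)''=P*w-w$. So $\widetilde P*w$ is positive and concave on $(X,\infty)$ and tends to zero. This is impossible.

Now let $c>c_0$ and $0<\nu<\mu(c)$. Choose $M$ with $\int P_M^+e^{\nu y}\,dy<1$, which implies $\int P_M^+<1$. For large $C$, the function $d=w-Ce^{-\nu x}$ is negative on $[X-\delta,X]$, tends to zero at $+\infty$, and satisfies $d\le P_M^+*d$ on $[X,\infty)$. It cannot have a positive maximum, so $w\le Ce^{-\nu x}$ on $[X,\infty)$. For $\nu>\mu(c)$, choose $M$ with $\int P_M^-e^{\nu y}\,dy>1$. Since $\int P_M^-<1$, the same argument applies to $d=C^{-1}e^{-\nu x}-w$. The limit $x\to-\infty$ follows by reflection.
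\end{proof}

\subsection{Symmetry}

We use moving planes in integral form, as in \cite{CLO}.

\begin{lemma}\label{lem:sym}
Let $c>c_0$ and let $f$ be strictly increasing in $\eta$. Then $w$ is even about some point $\lambda_0$, and $w'<0$ on $(\lambda_0,\infty)$.
\end{lemma}

\begin{proof}
Let $d_\lambda(x)=w(2\lambda-x)-w(x)$ for $x\ge\lambda$. Both $w$ and its reflection solve \eqref{eq:fix}. When we subtract the two equations, the bonds containing both $x$ and $2\lambda-x$ cancel by reflection. Therefore
\begin{equation}\label{eq:mp}
c^2d_\lambda(x)=\int_{I\ni x,\ I\not\ni2\lambda-x}\Bigl[f\bigl(w(I)+d_\lambda(I'),|I|\bigr)-f\bigl(w(I),|I|\bigr)\Bigr]dI ,
\end{equation}
where $I'=(\lambda+|s-\lambda|,t)$ for $I=(s,t)$. Note that $x\in I'\subset I$.

Fix $M$ with $\int P_M^+<1$, and the corresponding $X$. If $d_\lambda$ had a negative minimum $-b$ at a point with $|x|\ge X$, then \eqref{eq:mp} would give $b\le b\int P_M^+$. So a negative minimum can be attained only in $(-X,X)$. In particular $d_\lambda\ge0$ for $\lambda\ge X$. Also, if $d_\lambda\ge0$, then \eqref{eq:mp} shows that its zero set in $(\lambda,\infty)$ is open. So either $d_\lambda\equiv0$, or $d_\lambda>0$ on $(\lambda,\infty)$. In the latter case \eqref{eq:tw} gives $w'(\lambda)<0$.

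Let $\lambda_0$ be the least number such that $d_\lambda\ge0$ for all $\lambda\ge\lambda_0$. It is finite because $w$ is positive and vanishes at infinity. If $d_{\lambda_0}\not\equiv0$, then $w'(\lambda_0)<0$, and by continuity $d_\lambda>0$ on $(\lambda,X]$ for all $\lambda$ near $\lambda_0$. Then $d_\lambda\ge0$ for these $\lambda$, contrary to the choice of $\lambda_0$. So $d_{\lambda_0}\equiv0$. For $\lambda>\lambda_0$ we have $d_\lambda\not\equiv0$, as $w$ is not periodic, and hence $w'(\lambda)<0$.
\end{proof}

\section{Passing to the limit: proof of Theorem~\ref{thm:general}}\label{s:limit}

Parts (i) and (iv) are contained in Lemmas~\ref{lem:H}--\ref{lem:sym}.

For (ii), take $w_L$ from Proposition~\ref{prop:trunc}. By Helly's theorem, $w_L$ converges pointwise, along a sequence $L\to\infty$, to a bounded bell-shaped $w$ with $w=\cT w$. By \eqref{eq:basic} we have $r<w_L(0)\le C\int_{-\delta/2}^{\delta/2}w_L$, so $w\ne0$. By Lemma~\ref{lem:H} and dominated convergence, $\cH[w]\ge0$ on $[0,\infty)$.

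Let $p=\lim_{x\to\infty}w(x)\in[0,p_1]$. Letting $x\to\infty$ in $w=\cT w$ and in $\cH[w]\ge0$, we get
\[
\Phi'(p)=c^2p,\qquad 0\le\tfrac12c^2p^2-p\Phi'(p)+\Phi(p)=\Phi(p)-\tfrac12c^2p^2 .
\]
By \eqref{eq:p1} this forces $p=0$, so $w$ is the derivative of a solitary wave. If the hypothesis $\Phi'(p_c)\ne c^2p_c$ fails, then $c^2$ is a critical value of the $C^1$ function $2\Phi(p)/p^2$. These values form a null set by Sard's theorem.

Under the hypothesis of (iii), $W/\eta^2$ is increasing and $2\Phi(p)/p^2$ has a positive derivative. So (ii) applies to every $c\in(c_0,c_*)$. Lemma~\ref{lem:tail} excludes $c=c_0$. Lemma~\ref{lem:H} excludes $c=c_*$, since the supremum defining $c_*$ is not attained. \qed

\section{Silling's model}\label{s:silling}

\subsection{Reduction to a quadratic form}

In this section bonds have length less than $1$, and
\[
\cB(u,v)(x)=\int_{I\ni x}\frac{u(I)\,v(I)}{|I|^2}\,dI=\int_0^1\Bigl(\chi_\xi*\bigl[(\chi_\xi*u)(\chi_\xi*v)\bigr]\Bigr)(x)\,\frac{d\xi}{\xi^2}.
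\]
Then $\cB(1,1)=\frac12$. By Young's inequality, for $j=2$ and $j=\infty$,
\begin{equation}\label{eq:young}
\|\cB(u,v)\|_j\le\tfrac12\|u\|_\infty\|v\|_j,\qquad \|\cB(u,v)\|_j\le\min(\|u\|_2,\|u\|_\infty)\,\|v\|_2 .
\end{equation}
By density, $\cB(1,v)$ and $\cB(v,v)$ lie in $C_0(\R)$ when $v\in L^2$.

Let $q$ be a solitary wave for \eqref{eq:silling} with $c>c_0$. Put $\theta=c_0^2/c^2$ and $v(x)=-\theta q'(\delta x)$. Since $F$ is locally Lipschitz, the passage to \eqref{eq:fix} is valid whatever the sign of $q'$. It gives $v\ge\cB(2\theta,v)$. At a negative minimum this would say $\min v\ge\theta\min v$, which is false. So $v\ge0$, and \eqref{eq:fix} becomes
\begin{equation}\label{eq:v}
v=\cB(2\theta+v,v).
\end{equation}
We study \eqref{eq:v} for $0\le\theta<1$, and call its nonzero solutions in $C_0(\R)$ \emph{profiles}. They are nonnegative by the same argument. Any nonzero solution in $L^2$ is a profile.

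Equation \eqref{eq:v} is \eqref{eq:fix} with $c=\delta=1$ and $f=2\theta\eta/\xi+\eta^2/\xi^2$, for which $c_0^2=\theta$ and $c_*=\infty$. By Theorem~\ref{thm:general}, profiles exist for every $\theta\in[0,1)$. Each of them decays exponentially, and after a translation it is even, with $v'<0$ on $(0,\infty)$.

For a bounded, strictly positive, bell-shaped function $\beta$, let
\[
G\psi=\cB(\beta,\psi),\qquad Q(\psi,\tilde\psi)=\langle\psi-G\psi,\tilde\psi\rangle,\qquad Q(\psi)=Q(\psi,\psi).
\]
With $a(I)=\beta(I)/|I|^2$, the kernel of $G$ is
\begin{equation}\label{eq:G}
G(x,y)=\int_{I\ni x,y}a(I)\,dI=\int_\R\beta(z)\,\kappa(\diam\{x,y,z\})\,dz ,
\end{equation}
where
\[
\kappa(d)=\int_0^1\frac{(\xi-d)_+}{\xi^2}\,d\xi=\begin{cases}d-1-\log d,&0<d\le1,\\0,&d\ge1.\end{cases}
\]
The function $\kappa$ is convex and nonincreasing. The kernel $G$ is bounded, continuous and symmetric, and $G(-x,-y)=G(x,y)$. It is positive exactly when $|x-y|<1$, and where positive it decreases strictly as the interval between $x$ and $y$ is enlarged. On odd functions, $G$ acts through the kernel $G(x,y)-G(x,-y)$ on $(0,\infty)$, which is therefore nonnegative, and positive on the diagonal.

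Theorem~\ref{thm:silling} will follow from the next statement.

\begin{proposition}\label{prop:key}
Suppose that $\cB(\beta,\beta)\le2\beta$ and that $Q\ge0$ on odd functions in $L^2(\R)$. Then there is no two dimensional space of even functions in $L^2(\R)$ on which $Q\le0$.
\end{proposition}

We assume these two hypotheses until the proposition is proved. Set
\[
\eps=\tfrac16,\qquad J=[-\eps,\eps].
\]
The proof rests on two explicit estimates. The first needs $J$ to be short, and the second needs it to be long.

\subsection{Two estimates on the kernel}

\begin{lemma}\label{lem:contract}
Let $u$ be bounded, bell-shaped and supported in $J$. Then so is $G^\flat u:=\bigl(Gu-(Gu)(\eps)\bigr)\one_J$, and $\int G^\flat u\le0.99\int u$.
\end{lemma}

\begin{proof}
The convolution formula for $\cB$ shows that $Gu$ is bell-shaped. Let $B(s)=\int_0^s\beta$. This function is odd, increasing, and concave on $[0,\infty)$.

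{\bf Step 1.} We bound $b=B(\frac18)$. Put $B_*=B(\frac12)$ and integrate $\cB(\beta,\beta)\le2\beta$ over $[-\frac12,\frac12]$:
\[
\int\frac{\beta(I)^2}{|I|^2}\,\bigl|I\cap[-\tfrac12,\tfrac12]\bigr|\,dI\le4B_* .
\]
By the Cauchy--Schwarz inequality, the bonds inside $[-\frac12,\frac12]$ contribute
\[
2\int_0^{1/2}\!\!\int_0^t\Bigl[\frac{(B(t)-B(s))^2}{t-s}+\frac{(B(t)+B(s))^2}{t+s}\Bigr]ds\,dt\ge4\int_0^{1/2}B^2 .
\]
For $s<\frac12<t$ we have $\beta(I)\ge B_*-B(s)$ and $(\frac12-s)\int_{1/2}^{s+1}(t-s)^{-2}dt=\frac12+s$. So the bonds through $\pm\frac12$ contribute at least
\[
\int_{-1/2}^{1/2}(B_*-B(s))^2(1+2s)\,ds=\int_0^{1/2}\bigl(2B_*^2+2B^2-8sB_*B\bigr)\,ds\ge2\int_0^{1/2}B^2 .
\]
On $[0,\frac12]$, $B$ lies above its piecewise linear interpolant at $0,\frac18,\frac12$. Hence
\[
4B_*\ge6\int_0^{1/2}B^2\ge b^2+\tfrac34bB_*+\tfrac34B_*^2\ge\bigl(\sqrt3+\tfrac34\bigr)bB_* ,
\]
and $b<1.62$.

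{\bf Step 2.} We claim that for bell-shaped $g$ and $x>0$,
\begin{equation}\label{eq:hardy}
\int_{-x}^x\Bigl(\frac1{x-s}\int_s^xg\Bigr)^2ds\le\frac1{2x}\Bigl(\int_{-x}^xg\Bigr)^2 .
\end{equation}
By scaling, the layer cake formula and Minkowski's inequality, it suffices to take $x=1$ and $g=\one_{[-r,r]}/2r$ with $0<r\le1$. There is equality for $r=1$. For $r<1$ the left side equals
\[
\frac1r-\frac12-\frac{1-r}{2r^2}\log\frac{1+r}{1-r},
\]
which is at most $\frac12$ because the logarithm is at least $2r$.

{\bf Step 3.} Let $\int u=1$ and $0<x<\eps$. Differentiating the definition of $Gu$ and discarding the bonds with left end $x$, we get
\[
-(Gu)'(x)\le\int_{x-1}^x\frac{\int_s^x\beta\,\int_s^xu}{(x-s)^2}\,ds\le\frac{B(x)}x+\int_x^{1-x}\frac{B(x)+B(s)}{(x+s)^2}\,ds .
\]
On $(-x,x)$ we used the Cauchy--Schwarz inequality and \eqref{eq:hardy}. Let $b_0+b_1s$, with $b_1\ge0$, be a supporting line of $B$ at $\frac18$. Replacing $B$ by this line gives
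\[
-x\,(Gu)'(x)\le2b_0(1-x)+b_1x\bigl(1-\log2x\bigr).
\]
Therefore
\[
\int G^\flat u=-2\int_0^\eps x\,(Gu)'(x)\,dx\le\frac{11}{18}b_0+\frac{\frac32+\log3}{36}\,b_1\le\frac{11}{18}\Bigl(b_0+\frac{b_1}8\Bigr)=\frac{11}{18}\,b<0.99 . \qedhere
\]
\end{proof}

For the second estimate we need some facts about $\kappa$. Let $\rho(x)=\dfrac{1-2x}{1+2x}$.

\begin{lemma}\label{lem:kappa}
Let $0<x<\frac12$.
\begin{enumerate}[(a)]
\item $\kappa(d+x)\le\rho(x)\kappa(d)$, provided that $x\le\frac14$ and $d>0$, or that $d\ge x$.
\item $\kappa(x)\ge1.255\,(1-2x)$, and $\kappa(x+r)\ge\rho(r)(1-2x)$ for $0\le r\le\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $(0,1]$ the function $-\frac29\kappa'-\kappa$ has derivative $-(3d-1)(3d-2)/9d^2$. It equals $\frac{10}9-\log3>0$ at $d=\frac13$ and vanishes at $d=1$. So it is nonnegative, and $\kappa(d+x)\le e^{-9x/2}\kappa(d)$. Since $-\log\rho$ is convex on $[0,\frac12)$ and $\log3<\frac98$, we have $e^{-9x/2}\le\rho(x)$ for $x\le\frac14$.

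Now let $\frac14\le x\le d$. We may assume $d+x<1$. With $g(d)=(1-d)^2/(1+2d)$,
\[
\frac{\kappa(d)}{g(d)}=\frac32+\sum_{n\ge1}\frac{n-1}{(n+1)(n+2)}(1-d)^n
\]
is nonincreasing, and $\log g$ is concave on $[\frac14,1)$. Hence
\[
\frac{\kappa(d+x)}{\kappa(d)}\le\frac{g(d+x)}{g(d)}\le\frac{g(2x)}{g(x)}=\rho(x)\,\frac{(1-2x)(1+2x)^2}{(1+4x)(1-x)^2}.
\]
In the last fraction the denominator exceeds the numerator by $3x^2(4x-1)\ge0$.

(b) For $\gamma\ge0$ and $0<d\le1$, the tangent line inequality reads $\kappa(d)\ge\log(1+2\gamma)-2\gamma d$. For the first claim take $\gamma=1.255$ and note that $\log3.51>1.255$. For the second take $\gamma=\rho(r)$ and use $\log(1+2\gamma)\ge2\gamma/(1+\gamma)=\gamma(1+2r)$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $\zeta$ be a bell-shaped probability density supported in $J$, and let $Z=G\zeta$. Then
\[
G(x,-y)\le\frac{Z(x)Z(y)}{Z(\eps)}\le G(x,y)\qquad\text{for all }x,y\ge\eps .
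\]
\end{lemma}

\begin{proof}
By symmetry we may assume $x\le y$. The monotonicity of $G$ gives $Z(x)\le Z(\eps)$ and $Z(y)\le G(x,y)$, which proves the second inequality. The first is trivial if $x\ge\frac12$, since then $G(x,-y)=0$. For $x<\frac12$ we show that
\begin{equation}\label{eq:two}
G(x,-y)\le(1-2x)Z(y),\qquad(1-2x)Z(\eps)\le Z(x).
\end{equation}

Write $\vee$ and $\wedge$ for maximum and minimum, and $\mathsf E$ for the average over $u\in[0,\eps]$ with density $2\zeta(u)$. Put $r=u\vee z$ and $r'=u\wedge z$. Combining $\pm z$ and $\pm u$ in \eqref{eq:G}, we obtain $G(x,-y)=\int_0^\infty\beta(z)H_z\,dz$ and $Z(y)=\int_0^\infty\beta(z)Z_z(y)\,dz$ for $y\ge\eps$, where
\begin{align*}
H_z&=\kappa\bigl(x+(y\vee z)\bigr)+\kappa\bigl(y+(x\vee z)\bigr),\\
Z_z(y)&=\tfrac12\mathsf E\bigl[\kappa((y\vee z)+r')+\kappa((y\vee z)-r')\bigr]+\mathsf E\,\kappa(y+r).
\end{align*}
By convexity, the first term of $Z_z(y)$ is at least $\kappa(y\vee z)$, and it can only grow if $r'$ is increased. We prove \eqref{eq:two} for each $z>0$ separately.

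{\bf Step 1.} Let $d=y\vee z$ and $d'=y+(x\vee z)$. Then $d'\ge y+r$, so $Z_z(y)\ge\kappa(d)+\kappa(d')$. Also $d'\ge d+x$, so Lemma~\ref{lem:kappa}(a) gives $\kappa(d')\le\kappa(d+x)\le\rho(x)\kappa(d)$. Hence
\[
H_z\le\rho(x)\kappa(d)+\kappa(d')\le\frac{2\rho(x)}{1+\rho(x)}\bigl(\kappa(d)+\kappa(d')\bigr)\le(1-2x)Z_z(y).
\]

{\bf Step 2.} For the second inequality in \eqref{eq:two} there are three cases.

If $z\ge x$, then $Z_z(x)$ and $Z_z(\eps)$ have the same first term. This term is at least $\kappa(z)\ge2\kappa(\eps+z)$, because $\rho(\eps)=\frac12$. So $Z_z(x)\ge\frac23Z_z(\eps)\ge(1-2x)Z_z(\eps)$.

If $\frac14\le z<x$, then $Z_z(\eps)\le\frac12\kappa(\frac1{12})+\frac32\kappa(\frac5{12})<1.23$, while $Z_z(x)\ge\kappa(x)\ge1.255\,(1-2x)$.

If $z<x\wedge\frac14$, then $r\le\frac14$, and Lemma~\ref{lem:kappa}(b) gives
\[
Z_z(x)\ge(1-2x)\bigl(1.255+\mathsf E\rho(r)\bigr).
\]
The first term of $Z_z(\eps)$ is at most $\frac12\mathsf E[\kappa(\eps+u)+\kappa(\eps-u)]$. The bracket increases with $u$ and $\zeta$ does not, so this is at most the uniform average $3\int_0^{1/3}\kappa=\log3+\frac16<1.266$. Since $\kappa(\eps)=\log6-\frac56<0.96$, Lemma~\ref{lem:kappa}(a) yields
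\[
Z_z(\eps)\le1.266+0.96\,\mathsf E\rho(r)\le1.255+\mathsf E\rho(r).
\]
The last step uses $\rho(r)\ge\frac13$.
\end{proof}

\subsection{Eliminating the central interval}

We will use the following standard Perron--Frobenius fact.
\begin{itemize}
\item[(PF)] Let $\Gamma\ge0$ be a bounded, continuous, symmetric kernel on an open half line, positive on the diagonal and zero for large $|x-y|$. Suppose $\langle\Gamma g,g\rangle\le\|g\|_2^2$ for all $g$. If equality holds for some $g\ne0$, then $g$ is continuous and has no zeros.
\end{itemize}
Indeed, equality then holds for $|g|$ as well. So $g=\Gamma g$ and $|g|=\Gamma|g|$, and the zero set of $g$ is both open and closed.

Let $Y$ be the space of functions in $L^2(\R)$ that are supported in $J$ and have integral zero.

\begin{lemma}\label{lem:core}
\begin{enumerate}[(a)]
\item There is a bell-shaped probability density $\zeta$, supported in $J$ and continuous there, such that $\zeta(\eps)>0$ and $\zeta-G\zeta$ is constant on $J$.
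\item $Q$ is coercive on $Y$. Thus for $A\in L^2(J)$ there is a unique $\cR A\in Y$ with $Q(\cR A,n)=\langle A,n\rangle$ for all $n\in Y$.
\item If $A$ and $\tilde A$ are bounded and nondecreasing on $J$, then $\langle\cR A,\tilde A\rangle\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\le\tau\le1$, Lemma~\ref{lem:contract} shows that $\sum_{j\ge0}(\tau G^\flat)^j\one_J$ converges in $L^1$. Its sum is bell-shaped and solves $u=1+\tau G^\flat u$ on $J$, so it is continuous on $J$ and at least $1$ there. Let $\zeta_\tau$ be this sum divided by its integral. Then $\zeta_\tau-\tau G\zeta_\tau$ is constant on $J$. Take $\zeta=\zeta_1$.

(b) The compression of $G$ to $Y$ is compact and symmetric and respects parity. We must show that it has no eigenvalue $1/\tau\ge1$. An odd eigenfunction is excluded by the hypothesis on $Q$ and by (PF), since it has compact support. If $n$ is an even eigenfunction, then $n-\tau Gn$ is constant on $J$, that is, $n=n(\eps)+\tau G^\flat n$ there. It follows that $n$ is bounded, and then that it is Lipschitz on $J$. So $n$ is a difference of two bounded bell-shaped functions supported in $J$, and $(\tau G^\flat)^jn\to0$ in $L^1$. Iterating the equation shows that $n$ is a multiple of $\zeta_\tau$. As $\int n=0$, we get $n=0$.

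(c) Since $\cR$ annihilates constants, it suffices by superposition to take $A=\one_{(\sigma,\eps]}$ with $|\sigma|<\eps$, and to show that $\int_x^\eps\cR A\ge0$ for $x\in J$.

For $0\le\tau\le1$ the form $Q_\tau(n)=\|n\|_2^2-\tau\langle Gn,n\rangle$ is coercive on $Y$. Let $n\in Y$ solve $Q_\tau(n,\cdot)=\langle A,\cdot\rangle$ on $Y$. Then
\begin{equation}\label{eq:n}
n=A-b+\tau Gn\quad\text{on }J
\end{equation}
for a constant $b$. Pairing with $\zeta_\tau$ gives $b=\int A\zeta_\tau\in(0,1)$. By \eqref{eq:n}, $n-A$ is continuous on $J$ and depends continuously on $\tau$ in the supremum norm. Put $N(x)=\int_x^\infty n$. Then $N=0$ outside $(-\eps,\eps)$, and $n(I)=N(s)-N(t)$ for $I=(s,t)$.

The set of $\tau$ for which $N\ge0$ is closed and contains $0$. We show that it is open. If $N\ge0$, then $Gn(\eps)=\int_{I\ni\eps}a(I)N(s)\,dI\ge0$, and likewise $Gn(-\eps)\le0$. So by \eqref{eq:n},
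\begin{equation}\label{eq:ends}
n(\eps)\ge1-b>0,\qquad n(-\eps)\le-b<0 .
\end{equation}
Suppose $N(x_0)=0$ with $|x_0|<\eps$. Then $n^-=n\one_{(-\eps,x_0)}$ and $n^+=n\one_{(x_0,\eps)}$ lie in $Y$, and
\[
Q_\tau(n^-,n^+)=\tau\int_{I\ni x_0}a(I)N(s)N(t)\,dI\ge0 .
\]
The function $A$ is constant on one of these two intervals, say on the second. Then
\[
0=\langle A,n^+\rangle=Q_\tau(n,n^+)\ge Q_\tau(n^+).
\]
So $n^+=0$, contrary to \eqref{eq:ends}. The other case is the same. Hence $N>0$ on $(-\eps,\eps)$. Together with \eqref{eq:ends}, this persists under small changes of $\tau$. We conclude that $N\ge0$ at $\tau=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
{\bf Step 1.} For $\psi$ vanishing on $J$, define $\widehat Q(\psi)=\min_{n\in Y}Q(\psi+n)$. The minimum is attained at $n=\cR G\psi$. Hence $\widehat Q(\psi)=\|\psi\|_2^2-\langle\widehat G\psi,\psi\rangle$, where
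\[
\widehat G(x,y)=G(x,y)+\langle\cR G(\cdot,x),G(\cdot,y)\rangle,\qquad|x|,|y|>\eps .
\]
If $\psi$ is odd, then so is the minimizer, and therefore $\widehat Q(\psi)\ge0$.

Take $\zeta$ from Lemma~\ref{lem:core}, and let $Z=G\zeta$ and $\Pi(x,y)=Z(x)Z(y)/Z(\eps)$. For $y>\eps$, the function $G(\cdot,y)$ is nondecreasing on $J$ and $G(\cdot,-y)$ is nonincreasing. So Lemmas~\ref{lem:sep} and \ref{lem:core}(c) give
\[
\widehat G(x,-y)\le G(x,-y)\le\Pi(x,y)\le G(x,y)\le\widehat G(x,y),\qquad x,y>\eps .
\]
The kernels $\Gamma^\pm(x,y)=\widehat G(x,y)\pm\widehat G(x,-y)$ on $(\eps,\infty)$ thus satisfy $|\Gamma^+-2\Pi|\le\Gamma^-$, and $\Gamma^-$ is positive on the diagonal. For $g\in L^2(\eps,\infty)$ it follows that
\begin{equation}\label{eq:S}
\Sigma(g):=\|g\|_2^2-\langle(\Gamma^+-2\Pi)g,g\rangle\ge\|g\|_2^2-\langle\Gamma^-|g|,|g|\rangle\ge0 ,
\end{equation}
because the middle expression is half of $\widehat Q$ at the odd extension of $|g|$.

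{\bf Step 2.} Write an even function $\psi\in L^2(\R)$ as $\psi=\alpha\zeta+n+\bar g$, where $\alpha\in\R$, $n\in Y$, and $\bar g$ is the even extension of some $g\in L^2(\eps,\infty)$. By Lemma~\ref{lem:core}(a),
\[
Q(\zeta,n)=0,\qquad Q(\zeta)=\zeta(\eps)-Z(\eps),\qquad Q(\zeta,\bar g)=-2\langle Z,g\rangle .
\]
Also $Q(n+\bar g)\ge\widehat Q(\bar g)=2\Sigma(g)-4\langle Z,g\rangle^2/Z(\eps)$. Adding these up, we obtain
\begin{equation}\label{eq:final}
Q(\psi)\ge\zeta(\eps)\alpha^2+2\Sigma(g)-\frac{\Lambda(\psi)^2}{Z(\eps)},\qquad\Lambda(\psi):=\alpha Z(\eps)+2\langle Z,g\rangle .
\end{equation}

{\bf Step 3.} Since $\Lambda$ is linear, it remains to show that $\Lambda(\psi)=0$ and $Q(\psi)\le0$ imply $\psi=0$. By \eqref{eq:final} they imply $\alpha=0$ and $\Sigma(g)=0$, and hence $\langle Z,g\rangle=0$. As $\Sigma$ is a nonnegative form, $g=(\Gamma^+-2\Pi)g$, so $g$ is continuous. Equality holds throughout \eqref{eq:S}. If $g\ne0$, then (PF) applied to $\Gamma^-$ and $|g|$ shows that $g$ has no zeros, which contradicts $\langle Z,g\rangle=0$. So $g=0$. Then $Q(n)\le0$, and $n=0$ by Lemma~\ref{lem:core}(b).
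\end{proof}

\subsection{Proof of Theorem~\ref{thm:silling}}\label{s:proof}

Fix $\theta\in[0,1)$. Let $v$ be an even profile and $\beta=2\theta+2v$. By \eqref{eq:v},
\[
\cB(\beta,\beta)=2\theta^2+4v\le2\beta .
\]
Differentiating \eqref{eq:v} gives $Gv'=v'$. So $-v'$ is a positive fixed point of the nonnegative symmetric kernel $G(x,y)-G(x,-y)$ on $(0,\infty)$. By Schur's test, $Q\ge0$ on odd functions. Thus $\beta$ satisfies both hypotheses of Proposition~\ref{prop:key}.

Now let $v_1,v_2$ be even profiles, not necessarily distinct, and take $\beta=2\theta+v_1+v_2$. Both hypotheses are convex conditions on $\beta$, so they still hold. Moreover
\[
Q(v_1)=-\langle\cB(v_2,v_1),v_1\rangle<0 .
\]
If an even function $\psi\ne0$ in $L^2$ satisfied $G\psi=\psi$, then $Q$ would be nonpositive on the two dimensional span of $v_1$ and $\psi$. By Proposition~\ref{prop:key} there is no such $\psi$. But subtracting the equations for $v_1$ and $v_2$ gives $G(v_1-v_2)=v_1-v_2$. Hence $v_1=v_2$. So there is exactly one even profile $v_\theta$, and every profile is a translate of it. This proves uniqueness.

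For $\beta=2\theta+2v_\theta$, the operator $1-G$ is a rescaling of the one in (i). We have just seen that its kernel contains no nonzero even function. By (PF) the odd part of the kernel cannot contain two nonzero orthogonal functions, so it is spanned by $v_\theta'$. The Morse index is one by Proposition~\ref{prop:key}, since $Q(v_\theta)<0$ and $Q\ge0$ on odd functions. This proves (i).

The operator $\cB(2\theta,\cdot)$ has norm at most $\theta$ on $L^2$, and $\cB(2v_\theta,\cdot)$ is Hilbert--Schmidt. So $1-G$ is Fredholm of index zero on the even functions in $L^2$, and hence invertible there. By \eqref{eq:young}, the right side of \eqref{eq:v} is a continuous polynomial in $(\theta,v)$. The implicit function theorem gives an analytic curve of even profiles through $v_\theta$, and by uniqueness this curve is $\theta\mapsto v_\theta$. This proves (ii).

Finally, $W/\eta^2$ is nondecreasing in $|\eta|$ on each half line, so (iii) follows from Lemma~\ref{lem:tail}. \qed

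\section{Discussion}\label{s:disc}

Silling's micropotential is $V(\eta/m(\xi))k(\xi)$ with $V'=F$, $k(\xi)=|\xi|$ and $m(\xi)=\xi$. A change of $m$ alone, within the hypotheses of \cite{PV}, can destroy uniqueness.

\begin{proposition}\label{prop:two}
Let $\delta=1$, $V'=F$ and $k(\xi)=|\xi|$. Let $m(\xi)=\omega\xi$ for $|\xi|<\sigma$ and $m(\xi)=\xi$ otherwise. For suitable $\sigma,\omega\in(0,1)$, we have $c_0<1$, and there are two decreasing solitary waves of speed $1$ with different values of $\|q'\|_2$.
\end{proposition}

\begin{proof}
Define $\cB_r$ by $\cB_r(u(\cdot/r),v(\cdot/r))=\cB(u,v)(\cdot/r)$. It satisfies the first bound in \eqref{eq:young}, and $\|\cB_r(u,v)\|_2\le r^{-1/2}\|u\|_2\|v\|_2$. For $v=-q'/2\ge0$, equation \eqref{eq:fix} reads
\begin{equation}\label{eq:twoscale}
v=\cB(1+v,v)+\cB_\sigma(\alpha+\gamma v,v),\qquad\alpha=\sigma^2(\omega^{-2}-1),\quad\gamma=\sigma^2(\omega^{-3}-1).
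\end{equation}
We fix a small $\gamma>0$ and let $\sigma\to0$. Then $\omega\to0$, $\alpha\le\omega\gamma\to0$, and $c_0^2=\frac12(1+\alpha)<1$. As for \eqref{eq:v}, every solution of \eqref{eq:twoscale} in $L^2$ lies in $C_0(\R)$ and is nonnegative.

By Section~\ref{s:proof} and \eqref{eq:young}, $1-\cB(1+2v_{1/2},\cdot)$ is invertible on the even functions in $L^2\cap L^\infty$. In that space the last term of \eqref{eq:twoscale} and its derivative are $O(\gamma)$ on bounded sets, uniformly in $\sigma$. So if $\gamma$ is small, the contraction principle gives for every $\sigma$ a solution with $\|v\|_2\ge\frac12\|v_{1/2}\|_2$.

For a second solution put $v=\gamma^{-1}u(\cdot/\sigma)$. Then \eqref{eq:twoscale} becomes
\[
u=\cB(u,u)+M_\sigma u+\cB(\alpha,u)+\gamma^{-1}\cB_{1/\sigma}(u,u),\qquad M_\sigma=\cB_{1/\sigma}(1,\cdot).
\]
We work with even functions in $L^2$, near the profile $v_0$ for $\theta=0$. The last two terms and their derivatives tend to zero uniformly on bounded sets. The Fourier multiplier $M_\sigma$ has norm at most $\frac12$ and tends to zero strongly. The operator $G_0=\cB(2v_0,\cdot)$ is compact, so $\|M_\sigma G_0\|\to0$. Since $1-G_0$ is invertible,
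\[
1-G_0-M_\sigma=(1-M_\sigma)(1-G_0)-M_\sigma G_0
\]
has a uniformly bounded inverse for small $\sigma$. As $M_\sigma v_0\to0$, the contraction principle gives solutions $u_\sigma\to v_0$. The corresponding $v$ are nonzero, and $\|v\|_2=\gamma^{-1}\sigma^{1/2}\|u_\sigma\|_2\to0$.
\end{proof}

Some questions are not settled here. Without the hardening condition of part (iii), Theorem~\ref{thm:general} leaves undecided the speeds $c_0$ and $c_*$ and the null set of speeds with $\Phi'(p_c)=c^2p_c$. For Silling's model we have not excluded waves with $c\le c_0$ whose strain changes sign. We have also not shown that the energy of $q_c$ increases with $c$. That would make the wave of prescribed energy in \cite{PV} unique as well, and it is the natural next step toward stability.

\end{document}
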